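\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\lmax{\lambda_{\max}}
\DeclareMathOperator\diag{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\title[Path matrices and root bounds for claw-free graphs]{Path matrices and sharp root bounds for independence polynomials of claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Heilmann--Lieb root bound from line graphs to claw-free graphs. For each $\Delta\ge2$, we determine the largest open disc around the origin in which no independence polynomial of a claw-free graph of maximum degree at most $\Delta$ vanishes. We also prove that the radius $1/(4(\omega-1))$, where $\omega$ is the clique number, is valid for all connected claw-free graphs of independence number at least four. Neither this radius nor the number four can be improved. Our tool is a symmetric matrix of quadratic forms, indexed by induced paths, that represents the logarithmic derivative of the independence polynomial. It plays the role of Godsil's path tree and needs no simplicial clique. It also yields spectrahedral representations in cases not covered by a theorem of Amini.
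\end{abstract}

\maketitle

\section*{Introduction}

A graph is called \emph{claw-free} if none of its vertices has three pairwise non-adjacent neighbors. The \emph{independence polynomial} of a graph $G=(V,E)$ is
\[
I_G(y)=\sum_{W\subseteq V\text{ independent}}\ \prod_{v\in W}y_v.
\]
Let $1/\varrho(G)$ be the least modulus of a zero of $I_G(z,\ldots,z)$. This number is also the radius of the largest zero-free polydisc of $I_G$ around the origin, and the exact threshold in the Lov\'asz local lemma with dependency graph $G$ \cite{she,ss}.

Heilmann and Lieb \cite{hl} proved two theorems on matchings. In our language, they say that for a line graph $G$ of clique number $\omega\ge2$, all zeros of $I_G(z,\ldots,z)$ are real and
\begin{equation}\label{HL}
\varrho(G)\le4(\omega-1).
\end{equation}
Godsil \cite{god} explained both by the adjacency matrix of a tree of paths. Chudnovsky and Seymour \cite{cs} extended the first theorem to all claw-free graphs, and Engstr\"om \cite{eng} added vertex weights. Leake and Ryder \cite{lr} took up the problem of extending the second theorem and Godsil's construction. They did so for connected claw-free graphs with a simplicial clique. They also found that the Schl\"afli graph violates \eqref{HL}, and for general claw-free graphs they gave a weaker bound involving the minimum degree. This left open how far \eqref{HL} extends and which sharp bound holds for all claw-free graphs. In terms of the maximum degree $\Delta$, the estimate $\varrho(G)\le2\Delta+2$ appears in work of Bencs and Regts \cite{br} on chromatic zeros.

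In Section \ref{sMatrix}, we attach to every claw-free graph a symmetric matrix $M$ of quadratic forms. If $I_G((-za_v^2)_{v\in V})=\prod_i(1-s_iz)$, then
\[
\sum_is_i^{k+1}=\hat a^TM(a)^k\hat a\qquad(k\ge0),
\]
where $\hat a$ is the vector $a$ padded by zeros, and the largest $s_i$ is the largest eigenvalue of $M(a)$ (Theorem \ref{moments}). Trees of paths were used for independence polynomials in \cite{lr,ami,ben}, and Lass \cite{las} derived real-rootedness from explicit positivity identities. Our matrix couples the trees of induced paths at their roots through the adjacency matrix of $G$. This coupling removes the need for a simplicial clique.

In Section \ref{sDegree}, we prove that every claw-free graph of maximum degree at most $\Delta$, where $\Delta\ge2$, satisfies
\[
\varrho(G)\le\Bigl(\sqrt{\lfloor\Delta/2\rfloor}+\sqrt{\lceil\Delta/2\rceil}\Bigr)^2,
\]
and that this is optimal for every $\Delta$ (Theorem \ref{degree}). Thus line graphs of trees are asymptotically extremal among all claw-free graphs.

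In Section \ref{sClique}, we prove \eqref{HL} for all quasi-line graphs and for all connected claw-free graphs of independence number at least four (Theorem \ref{clique}). For independence number three, it holds with $5$ in place of $4$. For independence number two, no constant works. Finally, in Section \ref{sRigid}, we describe the associated rigidly convex set and compare with a theorem of Amini \cite{ami}. We obtain new spectrahedral cases there, but we do not decide spectrahedrality for all claw-free graphs.

\subsection*{Some notations}

Graphs are finite and simple, and $G=(V,E)$ has at least one vertex. We write $\alpha$ and $\omega$ for its independence and clique numbers and $A$ for its adjacency matrix. The set of neighbors of $v$ is $N(v)$, and $N[S]$ consists of the vertices in $S$ and their neighbors. The graph without vertices has independence polynomial $1$ and $\varrho=0$. Throughout, $x=(x_v)_{v\in V}$ is a tuple of variables and $\one$ is the all-ones vector. The symbol $\le$ between vectors or matrices is meant entrywise, whereas $\preceq$ is the semidefinite order.

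\section{Claw-free graphs}

\subsection{Definitions and examples}

\begin{df}
A graph is \emph{quasi-line} if the neighborhood of each vertex is a union of two cliques. A nonempty clique $K$ is \emph{simplicial} if $N(v)\setminus K$ is a clique for every $v\in K$.
\end{df}

Line graphs are quasi-line, and quasi-line graphs are claw-free.

\begin{ex}\label{trees}
Let $G$ be the line graph of a finite tree $T$. The matching polynomial of $T$ equals its characteristic polynomial (see \cite{god}), so $\varrho(G)$ is the square of the spectral radius of $T$. Fix integers $j,k\ge1$ and let $T$ run through growing balls in the infinite biregular tree with degrees $j+1$ and $k+1$. The spectral radii tend to $\sqrt j+\sqrt k$ \cite{mw}. We obtain connected claw-free graphs of maximum degree $j+k$ and clique number $\max\{j,k\}+1$ with
\[
\alpha\to\infty\qquad\text{and}\qquad\varrho(G)\to\bigl(\sqrt j+\sqrt k\bigr)^2.
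\]
\end{ex}

\begin{ex}[\cite{lr}]\label{schlaefli}
The Schl\"afli graph has the $27$ lines of a smooth cubic surface as vertices, two of them being adjacent if they are skew. It is connected and claw-free with $\alpha=3$, $\omega=6$ and
\[
I_G(z,\ldots,z)=1+27z+135z^2+45z^3.
\]
Since $s^3-27s^2+135s-45$ is negative at $s=20.5$, we have $\varrho(G)>4.1\,(\omega-1)$.
\end{ex}

\subsection{Two results of Chudnovsky and Seymour}

We need the following consequence of the structure theorem for claw-free graphs. It enters only in Theorem \ref{clique}(c).

\begin{thm}[Chudnovsky and Seymour]\label{structure}
A connected claw-free graph with $\alpha\ge4$ is quasi-line or has a simplicial clique.
\end{thm}

\begin{proof}
The vertex set is not a union of three cliques. By \cite[Theorem 7.2]{cs5}, a connected claw-free graph with this property is a thickening of an icosahedral, a long circular interval or an antiprismatic trigraph, or it admits a nontrivial strip-structure. Thickenings of the first and third kind have $\alpha\le3$, and those of the second kind are quasi-line.

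By its definition in \cite{cs5}, a nontrivial strip-structure provides a partition of $V$ into at least two nonempty parts and a family of cliques $(K_h)_h$ with the following properties, where $Y$ denotes any part:
\begin{enumerate}[(i)]
\item Every edge between different parts lies in some $K_h$.
\item No vertex lies in $K_h$ for three different $h$.
\item If $v\in Y\cap K_h$, then $(N(v)\cap Y)\setminus K_h$ is a clique.
\item If $v\in Y\cap K_h\cap K_{h'}$ with $h\ne h'$, then $N(v)\cap Y\subseteq K_h\cup K_{h'}$.
\end{enumerate}
By connectedness and (i), some $K_h$ is nonempty. Let $v\in K_h$. If $v$ lies in no other member of the family, then $N(v)\setminus K_h$ is a clique by (i) and (iii). If $v\in K_{h'}$ with $h'\ne h$, then $N(v)\setminus K_h\subseteq K_{h'}$ by (i), (ii) and (iv). Hence $K_h$ is simplicial.
\end{proof}

The next lemma is from \cite{cs6}. We include a proof since it is short.

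\begin{lem}\label{fourcliques}
In a connected claw-free graph with $\alpha\ge3$, every vertex has degree at most $4(\omega-1)$.
\end{lem}

\begin{proof}
It suffices to cover $N(v)$ by four cliques. For $u\in N(v)$, the set $N(v)\setminus N[u]$ is a clique because there is no claw at $v$. Let $c$ have distance two from $v$, and let $u$ be a common neighbor of $v$ and $c$. The neighbors of $u$ in $N(v)\setminus N(c)$ form a clique because there is no claw at $u$. Hence $N(v)\setminus N(c)$ is covered by two cliques.

If some such $c$ has a neighbor at distance three from $v$, then $N(v)\cap N(c)$ is a clique and we are done. So assume that all vertices outside $N[v]$ have distance two from $v$. If two of them, say $c$ and $c'$, are non-adjacent, then they have no common neighbor in $N(v)$. In that case $N(v)$ is the union of $N(v)\setminus N(c)$ and $N(v)\setminus N(c')$, and we are done again. Otherwise, any independent triple consists of two vertices $u,u'\in N(v)$ and a vertex $c\notin N[v]$. No vertex is adjacent to all three, so $N(v)\cap N(c)$ is covered by the cliques $N(v)\setminus N[u]$ and $N(v)\setminus N[u']$.
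\end{proof}

\section{The path matrix}\label{sMatrix}

In this section, $G$ is claw-free. We set
\[
p_G:=I_G((-x_v^2)_{v\in V})\in\R[x].
\]

\subsection{Induced paths}

\begin{df}
A \emph{path} is a sequence $P=(v_1,\ldots,v_k)$ of $k\ge1$ distinct vertices in which $v_i$ and $v_j$ are adjacent exactly if $|i-j|=1$. So our paths are induced and oriented. We write $|P|:=k$, and we identify a vertex with the corresponding one-vertex path. Set
\[
q_P:=p_{G-N[P]}\qquad\text{and}\qquad\psi_P:=x_{v_1}\cdots x_{v_k}\,q_P.
\]
These polynomials depend only on the vertex set of $P$. If $k\ge2$, let
\[
P^-:=(v_1,\ldots,v_{k-1})\qquad\text{and}\qquad F(P):=N(v_k)\setminus N[P^-].
\]
Then $Pw:=(v_1,\ldots,v_k,w)$ is a path if and only if $w\in F(P)$.
\end{df}

The first identity below is the recursion behind the trees in \cite{lr,ami}. The second one closes the recursion at paths with one vertex.

\begin{lem}\label{recursion}
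\begin{enumerate}[(a)]
\item Let $P=(v_1,\ldots,v_k)$ be a path with $k\ge2$. Then $F(P)\cup\{v_k\}$ is a clique and
\[
q_{P^-}=q_P-\sum_{w\in F(P)}x_w^2q_{Pw}.
\]
\item For every $v\in V$,
\[
p_G=(1-x_v^2)q_v-\frac12\sum_{u\in N(v)}x_u^2(q_{vu}+q_u).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two non-adjacent vertices of $F(P)$ would form a claw at $v_k$ together with $v_{k-1}$. The vertex set of $G-N[P^-]$ is the disjoint union of $F(P)$ and the vertex set of $G-N[P]$. An independent set meets the clique $F(P)$ at most once, which gives the formula.

(b) An independent set meets $N[v]$ in $\emptyset$, in $\{v\}$, in one neighbor of $v$, or in two non-adjacent neighbors of $v$. Therefore
\[
p_G=(1-x_v^2)q_v-\sum_{u\in N(v)}x_u^2q_{uv}+\frac12\sum_{u\in N(v)}x_u^2\sum_{w\in F(uv)}x_w^2q_{uvw}.
\]
By (a), the innermost sum is $q_{uv}-q_u$.
\end{proof}

\subsection{The path matrix and the logarithmic derivative}

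\begin{df}\label{dfM}
Consider the forest whose nodes are the paths of $G$ and in which $P=(v_1,\ldots,v_k)$ is joined to $P^-$ whenever $k\ge2$. Give this edge the weight $x_{v_k}$ if $k\ge3$, and the weight $x_{v_2}/\sqrt2$ if $k=2$. Let $\mathcal O$ and $\mathcal E$ be the sets of paths with an odd and an even number of vertices. Let $B\in\R[x]^{\mathcal E\times\mathcal O}$ be the matrix of edge weights, with zeros at non-edges. With $X:=\diag(x_v)_{v\in V}$, the \emph{path matrix} of $G$ is
\[
M:=B^TB+\begin{pmatrix}X(I+\frac12A)X&0\\0&0\end{pmatrix}\in\R[x]^{\mathcal O\times\mathcal O},
\]
where the upper left block is indexed by $V\subseteq\mathcal O$. For a vector $a$ indexed by $V$, we denote by $\hat a$ its extension by zeros to $\mathcal O$.
\end{df}

The matrix $M$ is symmetric, and its entries are quadratic forms with nonnegative coefficients.

\begin{pro}\label{kernel}
Define $\xi\in\R[x]^{\mathcal O}$ by $\xi_v:=\sqrt2\,\psi_v$ for $v\in V$ and $\xi_P:=\psi_P$ for $|P|\ge3$. Then
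\[
(I-M)\xi=\sqrt2\,p_G\,\hat x.
\]
\end{pro}

\begin{proof}
Multiplying Lemma \ref{recursion}(a) by $x_{v_1}\cdots x_{v_k}$ gives
\[
\psi_P=x_{v_k}\psi_{P^-}+\sum_{w\in F(P)}x_w\psi_{Pw}\qquad(k\ge2).
\]
For even $k$, this says $(B\xi)_P=\psi_P$. For odd $k\ge3$, it then says $(B^TB\xi)_P=\xi_P$. It remains to check the rows $v\in V$. There we have
\begin{align*}
(M\xi)_v&=\frac1{\sqrt2}\sum_{u\in N(v)}x_u\psi_{vu}+\sqrt2\,x_v^2\psi_v+\frac1{\sqrt2}\sum_{u\in N(v)}x_vx_u\psi_u\\
&=\sqrt2\,x_v\Bigl(x_v^2q_v+\frac12\sum_{u\in N(v)}x_u^2(q_{vu}+q_u)\Bigr)
=\xi_v-\sqrt2\,x_vp_G
\end{align*}
by Lemma \ref{recursion}(b).
\end{proof}

\begin{thm}\label{moments}
Let $a\in\R^V$ and write
\[
f_a(z):=I_G((-za_v^2)_{v\in V})=\prod_{i=1}^\alpha(1-s_iz)\qquad(s_1,\ldots,s_\alpha\in\C).
\]
\begin{enumerate}[(a)]
\item For all integers $k\ge0$, we have $\sum_is_i^{k+1}=\hat a^TM(a)^k\hat a$.
\item The $s_i$ are real and nonnegative, and $\max_is_i=\lmax(M(a))$. In particular, $\varrho(G)=\lmax(M(\one))$.
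\item The polynomial $p_G$ divides $\det(I-M)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Evaluate Proposition \ref{kernel} at $x=\sqrt z\,a$ for small $z>0$ and multiply from the left by $\hat x^T(I-M)^{-1}$. Since $\partial I_G/\partial y_v=I_{G-N[v]}$, we have $\hat x^T\xi=\sqrt2\sum_vx_v^2q_v=-\sqrt2\,zf_a'(z)$. Hence
\begin{equation}\label{logder}
\sum_{i=1}^\alpha\frac{s_i}{1-s_iz}=-\frac{f_a'(z)}{f_a(z)}=\hat a^T(I-zM(a))^{-1}\hat a.
\end{equation}
Now compare the coefficients of $z^k$.

(b) Comparing poles in \eqref{logder} shows that the nonzero $s_i$ are exactly those nonzero eigenvalues of $M(a)$ whose eigenspace is not orthogonal to $\hat a$. So they are real. They are positive because $f_a$ has no zero in $(-\infty,0]$.

Suppose first that all $a_v$ are positive. By the Perron--Frobenius theorem, $\lmax(M(a))$ is positive and has an eigenvector $h\ge0$. If $h_P>0$ and $|P|\ge3$, then $Q:=(P^-)^-$ satisfies $M(a)_{QP}>0$, and therefore $h_Q>0$. Repeating this, we find $v\in V$ with $h_v>0$. Thus $\hat a^Th>0$, and $\lmax(M(a))$ is the largest $s_i$.

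Changing the sign of $a_v$ leaves $f_a$ unchanged. It conjugates $M(a)$ by the diagonal matrix with entry $-1$ at the paths through $v$ and entry $1$ elsewhere. So the claim holds whenever no $a_v$ vanishes. It follows for all $a$ by continuity, the $s_i$ being the roots of the monic polynomial $s^\alpha f_a(1/s)$.

(c) Let $D:=\sum_vx_v\partial_{x_v}$, so that $Dp_G=-2\sum_vx_v^2q_v$. Multiplying Proposition \ref{kernel} by the adjugate of $I-M$ and then by $\hat x^T$, we see that $p_G$ divides $\det(I-M)\,Dp_G$. It remains to show that $p_G$ and $Dp_G$ are coprime. As a polynomial in any one variable $x_v$, the polynomial $p_G=p_{G-v}-x_v^2q_v$ has nonzero discriminant. So $p_G$ is square-free. A common irreducible factor $g$ of $p_G$ and $Dp_G$ would therefore divide $Dg$, so that $Dg=cg$ for some $c\in\R$. Since $g(0)\ne0$, we would get $c=0$, and $g$ would be constant.
\end{proof}

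Part (b) contains the real-rootedness results of \cite{cs,eng}, which were not used in the proof.

\begin{cor}\label{strict}
If $G$ is connected and $H$ is a proper induced subgraph of $G$, then $\varrho(H)<\varrho(G)$.
\end{cor}

\begin{proof}
Let $a$ be the indicator vector of the vertex set of $H$. Then $\varrho(H)=\lmax(M(a))$, $0\le M(a)\le M(\one)$ and $M(a)\ne M(\one)$. The matrix $M(\one)$ is irreducible, since $B^TB$ links every odd path to its first vertex and $A$ links the vertices. The Perron--Frobenius theorem gives the claim.
\end{proof}

\subsection{Bounding the largest eigenvalue}

\begin{lem}\label{criterion}
Let $\sigma>0$. Suppose that positive numbers $r_P$ are given for the paths with $|P|\ge2$, and that
\begin{align}
\frac1{r_P}+\frac1\sigma\sum_{w\in F(P)}r_{Pw}&\le1&&\text{for all $P$ with }|P|\ge2,\label{condP}\\
2+\sum_{u\in N(v)}(1+r_{vu})&\le2\sigma&&\text{for all }v\in V.\label{condV}
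\end{align}
Then $\varrho(G)\le\sigma$.
\end{lem}

\begin{proof}
Put $\tau:=\sigma^{-1/2}$ and evaluate $B$ and $M$ at $\tau\one$. Define a positive vector $h=(h_{\mathcal O},h_{\mathcal E})$ by
\[
h_v:=\sqrt2,\qquad h_{vu}:=\tau r_{vu},\qquad h_P:=\tau r_Ph_{P^-}\quad(|P|\ge3).
\]
If $|P|\ge2$, then the weighted sum of $h$ over the neighbors of $P$ in the forest of Definition \ref{dfM} is $h_P$ times the left hand side of \eqref{condP}. Hence $Bh_{\mathcal O}\le h_{\mathcal E}$, and for odd $|P|\ge3$ we get
\[
(Mh_{\mathcal O})_P\le(B^Th_{\mathcal E})_P\le h_P.
\]
For $v\in V$, condition \eqref{condV} yields
\[
(Mh_{\mathcal O})_v\le\tau^2\Bigl(\frac12\sum_{u\in N(v)}r_{vu}+1+\frac12|N(v)|\Bigr)h_v\le h_v.
\]
So the nonnegative matrix $M(\tau\one)=M(\one)/\sigma$ has spectral radius at most $1$. Now apply Theorem \ref{moments}(b).
\end{proof}

\section{The sharp bound in terms of the maximum degree}\label{sDegree}

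\begin{thm}\label{degree}
Let $\Delta\ge2$ be an integer. The supremum of $\varrho(G)$ over all claw-free graphs $G$ of maximum degree at most $\Delta$ equals
\[
\sigma_\Delta:=\Bigl(\sqrt{\lfloor\Delta/2\rfloor}+\sqrt{\lceil\Delta/2\rceil}\Bigr)^2=
\begin{cases}2\Delta&\text{if $\Delta$ is even,}\\ \Delta+\sqrt{\Delta^2-1}&\text{if $\Delta$ is odd.}\end{cases}
\]
\end{thm}

\begin{proof}
By Example \ref{trees}, the supremum is at least $\sigma_\Delta$. For the upper bound, let $\gamma:=\sqrt{\lfloor\Delta^2/4\rfloor}$, so that $\sigma_\Delta=\Delta+2\gamma$. We apply Lemma \ref{criterion} with $\sigma:=\sigma_\Delta$ and
\[
r_P:=1+\frac{|F(P)|}\gamma.
\]

To check \eqref{condP}, put $m:=|F(P)|$. A vertex $w\in F(P)$ is adjacent to the last vertex of $P$, to the other $m-1$ vertices of $F(P)$, and to all of $F(Pw)$. The last set is disjoint from $N[P]$, so $|F(Pw)|\le\Delta-m$. As $m$ is an integer, we have $m(\Delta-m)\le\gamma^2$, which is equivalent to $(\gamma+m)(\gamma+\Delta-m)\le\gamma\sigma$. The left hand side of \eqref{condP} is therefore at most
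\[
\frac\gamma{\gamma+m}+\frac{m(\gamma+\Delta-m)}{\gamma\sigma}\le\frac\gamma{\gamma+m}+\frac m{\gamma+m}=1.
\]

To check \eqref{condV}, put $S:=\sum_{u\in N(v)}|F(vu)|$. The left hand side of \eqref{condV} is at most $2+2\Delta+S/\gamma$, so it is enough to show
\[
S\le4\gamma^2-2\gamma.
\]
Each summand of $S$ is at most $\Delta-1$. This settles the case $\Delta=2$, where $\gamma=1$. Let $\Delta\ge3$. If $v$ has degree less than $\Delta$, then $S\le(\Delta-1)^2$. Otherwise $v$ has two adjacent neighbors because $G$ is claw-free, and hence $S\le\Delta(\Delta-1)-2$. In both cases,
\[
S\le\Delta^2-1-\Delta\le4\gamma^2-2\gamma.\qedhere
\]
\end{proof}

By \cite{she,ss}, it follows that $1/\sigma_\Delta$ is the optimal threshold in the symmetric Lov\'asz local lemma for claw-free dependency graphs of maximum degree at most $\Delta$.

\section{Bounds in terms of the clique number}\label{sClique}

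In this section, $G$ is claw-free with at least one edge, and $\theta:=\omega-1$. By Lemma \ref{recursion}(a), we have $|F(P)|\le\theta$ for all paths with $|P|\ge2$.

\subsection{The Heilmann--Lieb bound}

We first recall the case treated by Leake and Ryder, with a proof in our notation.

\begin{pro}[\cite{lr}]\label{simplicial}
If $G$ is connected and has a simplicial clique $K$, then $\varrho(G)\le4\theta$.
\end{pro}

\begin{proof}
Form $G'$ by adding a vertex $o_2$ adjacent to the vertices of $K$ and a vertex $o_1$ adjacent only to $o_2$. Since $K$ is simplicial, $G'$ is claw-free. Consider the paths $P$ of $G'$ that begin with $(o_1,o_2)$. We have $G'-N[o_1]=G$, and each $G'-N[P]$ is a proper induced subgraph of $G$. Set all $x_v^2$ equal to $z:=1/\varrho(G)$. Then $q_{o_1}=0$, while $q_P>0$ for all such $P$ by Corollary \ref{strict}.

Assume $z<1/(4\theta)$. If $|P|\ge3$, then $F(P)$ and the last vertex of $P$ form a clique of $G$, so $|F(P)|\le\theta$. We claim that $q_P\le2q_{P^-}$ for these paths. Indeed, Lemma \ref{recursion}(a) and downward induction on $|P|$ give $q_{P^-}\ge(1-2\theta z)q_P\ge q_P/2$. Finally, $F(o_1o_2)=K$ has at most $\theta+1\le2\theta$ elements. Thus $q_{o_1}\ge(1-4\theta z)q_{o_1o_2}>0$, a contradiction.
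\end{proof}

\begin{thm}\label{clique}
The inequality $\varrho(G)\le4(\omega-1)$ holds in each of the following cases:
\begin{enumerate}[(a)]
\item The maximum degree $\Delta$ of $G$ satisfies $3\Delta+2\le8(\omega-1)$.
\item $G$ is quasi-line.
\item $G$ is connected and $\alpha\ge4$.
\end{enumerate}
In each case and for each $\omega\ge2$, the number $4(\omega-1)$ is best possible.
\end{thm}

\begin{proof}
For (a), use Lemma \ref{criterion} with $\sigma:=4\theta$ and $r_P:=2$. Condition \eqref{condP} follows from $|F(P)|\le\theta$, and \eqref{condV} follows from the hypothesis. A quasi-line graph has $\Delta\le2\theta$, so (b) is a special case of (a). Part (c) follows from Theorem \ref{structure}, part (b) and Proposition \ref{simplicial}. Optimality follows from Example \ref{trees} with $j=k=\theta$.
\end{proof}

\subsection{Small independence number}

By Example \ref{schlaefli}, Theorem \ref{clique}(c) is false for $\alpha=3$. It remains true there with a slightly larger constant.

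\begin{thm}\label{three}
If $G$ is connected and $\alpha=3$, then $\varrho(G)\le5(\omega-1)$.
\end{thm}

\begin{proof}
Use Lemma \ref{criterion} with $\sigma:=5\theta$ and $r_P:=\frac75$. Condition \eqref{condP} holds since $\frac57+\frac7{25}<1$. For \eqref{condV}, it suffices that the maximum degree $\Delta$ satisfies $2+\frac{12}5\Delta\le10\theta$. If $\theta\ge5$, this follows from Lemma \ref{fourcliques}. Let $\theta\le4$. A neighborhood contains neither an independent triple nor a clique of size $\theta+1$. The Erd\H os--Szekeres bound for Ramsey numbers then gives $\Delta\le\binom{\theta+2}2-1\le4\theta-2$, which is again enough.
\end{proof}

The optimal constant for $\alpha=3$ thus lies between $4.1$ and $5$. We have not determined it. For $\alpha=2$, there is no such constant.

\begin{ex}
By Kim \cite{kim}, there are triangle-free graphs on $n$ vertices with independence number $O(\sqrt{n\log n})$. Their complements $G$ are claw-free with $\alpha=2$ and $\omega=O(\sqrt{n\log n})$. They are connected for large $n$, since otherwise they would consist of two cliques. For $a=\one$, Theorem \ref{moments} gives $s_1+s_2=n$. Hence $\varrho(G)\ge n/2$, and $\varrho(G)/\omega$ is unbounded.
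\end{ex}

\section{The rigidly convex set of a claw-free graph}\label{sRigid}

\subsection{A matrix inequality}

Let $G$ be claw-free. In the notation of Theorem \ref{moments}, we have $p_G(ta)=\prod_i(1-s_it^2)$ with all $s_i\ge0$. So $p_G$ is a real zero polynomial in the sense of Helton and Vinnikov \cite{hv}. Its rigidly convex set $C(p_G)$ consists of those $a\in\R^V$ for which $p_G(ta)$ has no zero $t$ with $0<t<1$.

\begin{cor}\label{lmi}
We have $C(p_G)=\{a\in\R^V\mid M(a)\preceq I\}$. If all eigenvalues of $A$ are at least $-2$, then $C(p_G)$ is a spectrahedron, i.e., the solution set of a linear matrix inequality.
\end{cor}

\begin{proof}
A point lies in $C(p_G)$ if and only if $\max_is_i\le1$, so the first claim follows from Theorem \ref{moments}(b). Suppose that $I+\frac12A=R^TR$ for a real matrix $R$. Let $L$ arise from $B$ by appending the rows of $(RX\ \ 0)$. The entries of $L$ are linear forms, and $M=L^TL$. By the Schur complement, $M(a)\preceq I$ is equivalent to
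\[
\begin{pmatrix}I&L(a)^T\\L(a)&I\end{pmatrix}\succeq0.\qedhere
\]
\end{proof}

\subsection{Connection to the work of Amini}

Amini \cite{ami} proved, in the homogeneous language of hyperbolicity cones, that $C(p_G)$ is a spectrahedron for every connected claw-free graph with a simplicial clique. The Schl\"afli graph has no simplicial clique, by Example \ref{schlaefli} and Proposition \ref{simplicial}. Its least eigenvalue is $-2$, so Corollary \ref{lmi} applies to it. If $A$ has an eigenvalue below $-2$, the factorization of $M$ used above is not available. We do not know whether $C(p_G)$ is a spectrahedron for every claw-free graph.

\end{document}
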